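# Which correlations does the averaged Green's function see? An exact criterion for the Lloyd model and beyond

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine all stationary, weakly mixing potentials on $\mathbb Z^d$ whose density of states equals that of the uncorrelated model for every Hermitian translation-invariant hopping. Such invisible correlations exist if and only if the site energy density $\mu'$ satisfies $\int \ln\mu'(\varepsilon)\,(1+\varepsilon^2)^{-1}d\varepsilon>-\infty$, and they can then have any correlation radius. The self-energy is local for every hopping if and only if Lloyd's formula holds, and this happens exactly when all convex combinations of site energies have the same Cauchy law. The Markov potentials of this kind are parametrized by holomorphic functions bounded by one in the bidisc.

## Introduction

For independent Cauchy site energies, averaging the Green's function amounts to a complex shift of the energy [1]. The same formula holds for the tangent potential [2] and for convex combinations of such potentials [3]. Kozlov [4] proved it for the process
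$$\varepsilon_{n+1}=\beta\varepsilon_n+(1-\beta)\xi_{n+1},\qquad 0<\beta<1, \tag{1}$$
with independent Cauchy $\xi_n$. In that model the averaged Green's function therefore does not depend on the correlation radius.

Disertori and Lager [5] derived the formula for non-negative linear combinations of Cauchy variables and estimated the effect of one negatively correlated pair. Kirsch and Krishna [6] treated continuum operators as well. For kernels of mixed sign, Disertori, Fresta and Schonlau [7] recently proved smoothness of the density of states at strong disorder. In statistics, Pillai and Meng [8] showed that convex combinations of correlated Gaussian ratios remain Cauchy.

The exact results in this list give sufficient conditions, and all concern the Cauchy law. Here we obtain necessary and sufficient conditions, for an arbitrary site energy distribution and in every dimension. We find which correlations are invisible (Theorem 1), which distributions admit them (Theorem 2), and when Lloyd's formula or any other local self-energy is exact (Theorem 3).

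The main difficulty is necessity. A translation-invariant hopping gives the same weight to all orderings of the steps of a path, so different correlation functions could cancel. We isolate a family of diagrams whose sums are power sums of cumulants, and these cannot all cancel.

Section 1 sets up the model and the diagrams. Section 2 constructs and classifies correlated potentials. Section 3 proves necessity and gives the theorems and examples.

## 1. Lloyd model

On $\ell^2(\mathbb Z^d)$ consider
$$H_{rr'}=\varepsilon_r\delta_{rr'}+W_{rr'},\qquad W_{rr'}=w(r'-r).$$
A *hopping* is a finitely supported complex function $w$ with $w(0)=0$ and $w(-r)=\overline{w(r)}$. The potential $\varepsilon_r$ is a real stationary random field with single-site law $\mu$. No moments are assumed.

Let $G(\Omega)=(\Omega-H)^{-1}$ for $\operatorname{Im}\Omega>0$. The density of states is the probability measure with Stieltjes transform $\langle G_{00}(\Omega)\rangle$. We write $\langle\cdot\rangle_{nc}$ for the average over independent site energies with the same law $\mu$.

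With $g_r=(\Omega-\varepsilon_r)^{-1}$ and $\|W\|<\operatorname{Im}\Omega$,
$$G=g+gWg+gWgWg+\dots \tag{2}$$

Let $\mathcal A$ be the algebra of functions holomorphic in the lower half-plane and continuous on its closure, including $\infty$. The following conditions are equivalent, where $r$ runs over an arbitrary finite set of sites:
$$\Big\langle e^{-i\sum_r t_r\varepsilon_r}\Big\rangle=\prod_r\big\langle e^{-it_r\varepsilon_r}\big\rangle\quad\text{for all } t_r\ge0; \tag{3}$$
$$\Big\langle\prod_r g_r^{n_r}\Big\rangle=\prod_r\langle g_r^{n_r}\rangle\quad\text{for all integers } n_r\ge0,\text{ at one }\Omega; \tag{4}$$
$$\Big\langle\prod_r f_r(\varepsilon_r)\Big\rangle=\prod_r\langle f_r(\varepsilon_r)\rangle\quad\text{for all } f_r\in\mathcal A. \tag{5}$$

Indeed, (3) gives (4) at every $\Omega$, because
$$g^n=\frac{(-i)^n}{(n-1)!}\int_0^\infty t^{n-1}e^{it(\Omega-\varepsilon)}dt .$$
The map $\varepsilon\mapsto(\Omega-\varepsilon)^{-1}$ takes the closed lower half-plane, with $\infty$, onto a closed disc. Polynomials in $g$ are thus uniformly dense in $\mathcal A$, and (4) gives (5). Finally, $(1+it\varepsilon/n)^{-n}\in\mathcal A$ tends boundedly to $e^{-it\varepsilon}$ for $t\ge0$, so (5) gives (3).

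If $W$ has finitely many non-zero entries, the matrix elements of each term of (2) are polynomials in the $g_r$. Their averages are then fixed by (4). Any bounded self-adjoint $W$ is the strong limit of its finite truncations, and the averages are analytic in $\Omega$. This proves the following.

**Proposition 1.** *If (3) holds, then $\langle G\rangle=\langle G\rangle_{nc}$ for every bounded self-adjoint $W$ and every $\operatorname{Im}\Omega>0$.*

This direction is essentially known: the representations in [5, 7] involve the characteristic function only for $t_r\ge0$.

For the Cauchy law with centre $E_0$ and width $\Delta\ge0$, one has $\langle f(\varepsilon)\rangle=f(E_0-i\Delta)$ for $f\in\mathcal A$. Width zero means a point mass. We call a field with this marginal that satisfies (3) a *Lloyd potential*. Equivalently, every finite convex combination of the $\varepsilon_r$ has this same Cauchy law. For such a field (2) sums to Lloyd's formula
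$$\langle G(\Omega)\rangle=(\Omega-E_0+i\Delta-W)^{-1}. \tag{6}$$

For the converse we need the standard cumulant form of (2). Given a list of sites $X=(x_1,\dots,x_m)$, with repetitions allowed, let $\kappa(X)$ be the joint cumulant of $g_{x_1},\dots,g_{x_m}$. A moment is the sum, over partitions, of products of cumulants. Hence (4) says exactly that $\kappa(X)=0$ for every non-constant list $X$.

A *diagram* is a path $r_0=0$, $r_j=a_1+\dots+a_j$ $(j\le n)$, together with a partition $\rho$ of $\{0,\dots,n\}$. Its value is
$$\prod_{j=1}^n w(a_j)\prod_{I\in\rho}\kappa(r_I),\qquad r_I=(r_j)_{j\in I}.$$
The sum of all diagrams ending at $r$ is $\langle G_{0r}\rangle$.

Call $\rho$ *irreducible* if for each $k=1,\dots,n$ some block meets both $\{0,\dots,k-1\}$ and $\{k,\dots,n\}$. Let $B$ be the translation-invariant matrix whose entry $B_{0r}$ is the sum of the irreducible diagrams ending at $r$. Splitting off the first irreducible piece of a diagram gives
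$$\langle G\rangle=B+BW\langle G\rangle,\qquad B=\langle G\rangle\,(1+W\langle G\rangle)^{-1}, \tag{7}$$
as formal power series in the $w(a)$. For a fixed finite support, the last expression is analytic in small complex $w$. The irreducible diagrams therefore form its Taylor series.

## 2. Correlated disorder

### 2.1 Decay of correlations

Let $T_r$ denote the shift of the potential, and let $\operatorname{Av}_L$ be the limit of averages over $L\in[-N,N]^d\cap\mathbb Z^d$. The potential is *weakly mixing* if
$$\operatorname{Av}_L|\langle f\,T_Lf'\rangle-\langle f\rangle\langle f'\rangle|=0$$
for all bounded functions $f,f'$ of the field. No rate of decay is required. Furstenberg's theorem [9] then gives, for bounded $f_i$ and distinct integers $c_i$,
$$\operatorname{Av}_L\Big|\Big\langle\prod_{i=1}^kT_{c_iL}f_i\Big\rangle-\prod_{i=1}^k\langle f_i\rangle\Big|^2=0. \tag{8}$$

We recall the usual proof, which works in any dimension. We may take the $f_i$ real and, by stationarity, all $c_i\neq0$. We show by induction on $k$ that the averages of $F_L=\prod_iT_{c_iL}f_i$ tend to $\prod_i\langle f_i\rangle$ in $L^2$. By the induction hypothesis we may assume $\langle f_k\rangle=0$. Shifting by $-c_1L$ and using that hypothesis again,
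$$\operatorname{Av}_L\langle F_LF_{L+M}\rangle=\prod_i\langle f_i\,T_{c_iM}f_i\rangle .$$
The modulus of the right side has zero average in $M$, so van der Corput's inequality gives $\operatorname{Av}_LF_L=0$.

Two independent copies of the field form a weakly mixing field. Applying the result to them gives also $\operatorname{Av}_L\langle F_L\rangle^2=\prod_i\langle f_i\rangle^2$, and (8) follows.

### 2.2 Site energy distributions that allow dependence under (3)

Let $\mu'$ be the density of the absolutely continuous part of $\mu$. Consider Krein's condition, familiar from the moment problem:
$$\int\frac{\ln\mu'(\varepsilon)}{1+\varepsilon^2}\,d\varepsilon>-\infty . \tag{9}$$

Fix $\Delta>0$. The variable
$$\zeta=\frac{\varepsilon+i\Delta}{\varepsilon-i\Delta}$$
identifies $\mathcal A$ with the disc algebra. It carries the centred Cauchy law of width $\Delta$ to the normalized arc length $\lambda$. If $q$ is the density of the absolutely continuous part of $\mu$ with respect to $\lambda$, then (9) reads $\int\ln q\,d\lambda>-\infty$.

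We use two classical facts [10]. First, if $\int\ln q\,d\lambda=-\infty$, then polynomials in $\zeta$ are dense in $L^k(\mu)$ for every $1\le k<\infty$ (the Szegő–Kolmogorov–Krein theorem). Second, a bounded non-negative function with integrable logarithm is the boundary modulus of a bounded holomorphic function.

Suppose that (9) fails and (5) holds. Take bounded Borel functions at $k$ distinct sites and approximate each in $L^k(\mu)$ by elements of $\mathcal A$. By Hölder's inequality, (5) passes to the limit. The site energies are therefore independent.

Suppose now that (9) holds. Choose a bounded holomorphic $F$ with $|F|=\min(q,1)$ on the circle. Put $h=\zeta F/q$, redefined as zero on a $\lambda$-null set carrying the singular part of $\mu$. Then $|h|\le1$, $h\ne0$ in $L^2(\mu)$, and
$$\int fh\,d\mu=\int f\zeta F\,d\lambda=0,\qquad f\in\mathcal A. \tag{10}$$
Multiply $h$ by a phase so that $\int h^2d\mu\ge0$, and set $\eta=\operatorname{Re}h$. Then
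$$\int\eta\,d\mu=\int\eta\operatorname{Im}h\,d\mu=0,\qquad A:=\int\eta^2d\mu>0 .$$

Let $C(r)$ be any real positive definite function with $C(0)=1$ and $C(r)\to0$ at infinity. Take two independent centred Gaussian fields $Z',Z''$ with covariance $C$, and put
$$u_r=\frac{Z_r'+iZ_r''}{|Z_r'+iZ_r''|}.$$
Given $u$, draw the $\varepsilon_r$ independently from the probability measures
$$\big[1+\operatorname{Re}(u_r\bar h)\big]\,d\mu .$$
This field is stationary with marginal $\mu$. It is mixing, being a sitewise function of a mixing Gaussian field and independent noise. By (10),
$$\langle f(\varepsilon_r)\mid u\rangle=\int f\,d\mu+\frac{u_r}{2}\int f\bar h\,d\mu,\qquad f\in\mathcal A,$$
with no term in $\bar u_r$. The law of $u$ is invariant under a common rotation, so every non-empty product of the $u_r$ has mean zero. Hence (5) holds.

The field is nevertheless correlated. We have $\langle\eta(\varepsilon_r)\mid u\rangle=A\operatorname{Re}u_r$. The Hermite expansion of the odd function $\operatorname{Re}u$ gives
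$$\langle\operatorname{Re}u_0\operatorname{Re}u_r\rangle=\sum_{k\text{ odd}}\alpha_kC(r)^k ,$$
where $\alpha_k\ge0$, $\sum\alpha_k=1/2$ and $\alpha_1=\langle Z_0'\operatorname{Re}u_0\rangle^2=\pi/8$. Thus for $r\neq0$
$$\langle\eta(\varepsilon_0)\eta(\varepsilon_r)\rangle=\theta_rA^2C(r),\qquad \pi/8\le\theta_r\le1/2. \tag{11}$$

**Proposition 2.** *If (9) fails, then (3) forces independence. If (9) holds, then for every $C$ as above there is a mixing field with marginal $\mu$ that satisfies (3) and (11).*

### 2.3 All Markov processes with the Lloyd property

Let $d=1$, $E_0=0$ and $\Delta>0$. By (5), a stationary process is a Lloyd potential exactly when
$$\Big\langle\prod_r\zeta_r^{n_r}\Big\rangle=0\quad\text{for all } n_r\ge0,\text{ not all zero}. \tag{12}$$

For a stationary Markov chain it suffices to check (12) for the pair $(\zeta_0,\zeta_1)$. To see this, let $Qf(\zeta)=\langle f(\zeta_1)\mid\zeta_0=\zeta\rangle$, and let $f$ belong to the algebra $H^\infty$ of bounded holomorphic functions. Approximating $f$ by polynomials in $L^2(\lambda)$, the pair condition gives
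$$\int\zeta^jQf\,d\lambda=0\quad(j\ge1),\qquad\int Qf\,d\lambda=f(0).$$
Hence $Qf\in H^\infty$ and $Qf(0)=f(0)$. The Markov property now yields
$$\Big\langle\prod_{r=0}^nf_r(\zeta_r)\Big\rangle=\big[f_0\,Q(f_1\,Q(\cdots Qf_n))\big](0)=\prod_rf_r(0).$$

To describe the admissible pair laws we use the correspondence between measures on the torus and functions with positive real part in the bidisc [11]. For $|z_1|,|z_2|<1$ put
$$\Phi(z_1,z_2)=1+2\sum_{j,k\ge1}\langle\zeta_0^j\bar\zeta_1^k\rangle z_1^jz_2^k .$$
Under the pair condition, $\operatorname{Re}\Phi$ is the Poisson integral of the law of $(\bar\zeta_0,\zeta_1)$. It is therefore positive and determines that law. The function $(\Phi-1)/(\Phi+1)$ is bounded by one and vanishes on both coordinate axes. Schwarz's lemma in each variable gives
$$\Phi=\frac{1+z_1z_2\varphi}{1-z_1z_2\varphi},\qquad \varphi\text{ holomorphic},\quad|\varphi|\le1. \tag{13}$$

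Conversely, take any such $\varphi$ and define $\Phi$ by (13). For $0<t<1$,
$$\operatorname{Re}\Phi(t\bar\zeta_0,t\zeta_1)\,d\lambda(\zeta_0)\,d\lambda(\zeta_1)$$
is a probability measure satisfying the pair condition. Its Fourier coefficients converge as $t\to1$. The limit law has uniform marginals, so it defines a stationary Markov chain, whose generating function is $\Phi$.

**Proposition 3.** *Formula (13) is a bijection between the laws of stationary Markov Lloyd potentials of centre $0$ and width $\Delta$, and the holomorphic functions in the bidisc with $|\varphi|\le1$.*

For the process (1), the Cauchy integral gives $Qf=f\circ\psi$ with $\psi(z)=\beta z/[1-(1-\beta)z]$, so that $\varphi=\psi(z_1)/z_1$. This and some other members of the family are listed below.

| $\varphi$ | Potential |
|---|---|
| $0$ | independent site energies [1] |
| constant of modulus one | tangent potential [2] with random phase |
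| $\beta/[1-(1-\beta)z_1]$ | the process (1) of [4] |
| $-\beta$ | alternating correlations, $\langle\zeta_0\bar\zeta_n\rangle=(-\beta)^n$ for $n\ge0$ |
| $z_1$ | the chaotic map $\varepsilon_{n+1}=(\varepsilon_n-\Delta^2/\varepsilon_n)/2$ |

### 2.4 A Lloyd process that cannot be obtained by smoothing

The Cauchy fields with the Lloyd property in [1–5, 8], normalized to a common width, all come from one construction. Take independent uniform points $\omega_1,\dots,\omega_k$ of the circle and set $\zeta_r=I_r(\omega)$. Here $I_r$ is bounded and holomorphic in the polydisc, has modulus one almost everywhere on the torus, and vanishes at $0$. Then allow mixtures and weak limits of the finite-dimensional laws. We call the resulting fields *analytic smoothings*. Convex combinations of Cauchy variables and rotations $\zeta_r=e^{i\alpha_r}\omega$ are the basic cases.

If $f$ is holomorphic near the closed bidisc, every analytic smoothing obeys Jensen's inequality
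$$\langle\ln|f(\zeta_0,\zeta_1)|\rangle\ge\ln|f(0,0)|. \tag{14}$$
It holds for the bounded holomorphic function $f(I_0,I_1)$. It survives mixtures and weak limits because $\ln|f|$ is upper semicontinuous and bounded above.

An annulus carries mean-value measures that violate Jensen's inequality [10], and we adapt this fact. On the circle put $y(\zeta)=(2\zeta-1)/|2\zeta-1|$, and consider the chain
$$\zeta_{n+1}=\pm y(\zeta_n)\quad\text{with probabilities}\quad\frac12\Big(1\pm\frac1{|2\zeta_n-1|}\Big).$$
On the circle,
$$y^2=\frac{\zeta(2\zeta-1)}{2-\zeta},\qquad Q\zeta^{2k}=y^{2k},\qquad Q\zeta^{2k+1}=y^{2k}\frac{\zeta}{2-\zeta}.$$
So $Q\zeta^k$ is holomorphic and vanishes at $0$ for every $k\ge1$. Therefore $\lambda$ is invariant and (12) holds.

Take $f(z_1,z_2)=4z_1-1-4z_2\sqrt{1-z_1/2}$, so that $|f(0,0)|=1$. Put $\tau=\sqrt{1-\bar\zeta/2}$, with principal branches throughout. Then $y\sqrt{1-\zeta/2}=\zeta\tau$ and $2|1-\tau^2|=1$, whence
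$$f(\zeta,\pm y)=2\zeta(1\mp\tau)^2,\qquad|f(\zeta,\pm y)|=\Big|\frac{1\mp\tau}{1\pm\tau}\Big| .$$
Since $\operatorname{Re}\tau>0$,
$$\langle\ln|f(\zeta_0,\zeta_1)|\rangle=-\int\ln\Big|\frac{1+\tau}{1-\tau}\Big|\,\frac{d\lambda}{|2\zeta-1|}<0 ,$$
which violates (14).

Now let each step, with a small fixed probability, be replaced by an independent uniform draw. The chain becomes exponentially mixing. It still satisfies (12) and still violates (14).

**Proposition 4.** *There is an exponentially mixing Markov potential that obeys Lloyd's formula (6) and is not an analytic smoothing.*

## 3. Correlated Lloyd model

We now prove that (3) is necessary. Let $\varepsilon$ and $\varepsilon'$ be two stationary weakly mixing potentials, and mark the quantities of the second by a prime. Suppose that, at one fixed $\Omega$,
$$B_{0r}=B'_{0r}\quad\text{for all } r\neq0\text{ and all sufficiently small hoppings}. \tag{15}$$

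**Step 1: one Taylor coefficient.** Fix a finite symmetric support. An analytic function of the $w(a)$ that vanishes on the real subspace $w(-a)=\overline{w(a)}$ vanishes identically. Hence all Taylor coefficients of $B_{0r}-B'_{0r}$ are zero.

Take non-zero steps $a_1,\dots,a_n$ with non-zero sum. For a permutation $\pi$ let $r_j^\pi=a_{\pi(1)}+\dots+a_{\pi(j)}$. The coefficient of $\prod_jw(a_j)$ gives
$$\sum_{\pi\in S_n}\ \sum_{\rho\text{ irreducible}}\Big[\prod_{I\in\rho}\kappa(r_I^\pi)-\prod_{I\in\rho}\kappa'(r_I^\pi)\Big]=0. \tag{16}$$
If some steps coincide, all paths are counted the same number of times, so (16) still holds.

**Step 2: separating the diagrams by long hops.** Fix arbitrary $b_1,\dots,b_n\in\mathbb Z^d$, zero being allowed. Let $D(\pi,\rho)$ be the bracket in (16) evaluated for the steps $b_j$.

Let $e_1,\dots,e_n$ be the standard basis of $\mathbb Q^n$. Put $v_0^\pi=0$ and $v_j^\pi=e_{\pi(1)}+\dots+e_{\pi(j)}$, and define
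$$U(\pi,\rho)=\operatorname{span}\{v_j^\pi-v_k^\pi:\ j,k\text{ lie in one block of }\rho\}.$$
The points $v_j^\pi$ are affinely independent. If $\rho$ has $|\rho|$ blocks, it follows that
$$\dim U(\pi,\rho)=n+1-|\rho|. \tag{17}$$

Call a subspace $U\subset\mathbb Q^n$ *admissible* if it contains none of the $e_j$ and does not contain $e_1+\dots+e_n$. For such a $U$, choose an integer vector $c\perp U$ that is not orthogonal to any $0$–$1$ vector outside $U$. This is possible because finitely many proper subspaces cannot cover $U^\perp$.

Apply (16) to the steps
$$a_j=b_j+c_jL,\qquad L\in\mathbb Z^d .$$
For large $L$ these steps and their sum are non-zero. The site $r_j^\pi$ is displaced from its position at $L=0$ by $(c\cdot v_j^\pi)L$. Two vertices $j,k$ have the same displacement exactly when $v_j^\pi-v_k^\pi\in U$.

Only finitely many moments enter (16). By (8), there is a sequence $L\to\infty$ along which all of them factorize in the limit over the groups of vertices with equal displacement. A cumulant involving two different groups then tends to zero. A cumulant within one group does not depend on $L$, by stationarity. In the limit, (16) becomes
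$$\sum_{U(\pi,\rho)\subset U}D(\pi,\rho)=0,$$
where, here and below, $\rho$ is irreducible.

Every subspace of an admissible space is admissible. Induction on $\dim U$ therefore removes the terms with $U(\pi,\rho)\ne U$, leaving
$$\sum_{U(\pi,\rho)=U}D(\pi,\rho)=0\qquad\text{for every admissible }U. \tag{18}$$

**Step 3: a path that circles through $p$ distant regions.** Fix a list $X=(x_1,\dots,x_m)$ with $m\ge2$, and an integer $p\ge2$. Take $n=mp-1$ steps in $p$ colours:

- each of the colours $1,\dots,p-1$ has $m$ steps, all with $b_j=0$;
- colour $p$ has $m-1$ steps, whose $b_j$ are $x_2-x_1,\dots,x_m-x_{m-1}$.

Let $U$ consist of the vectors whose coordinate sums over the $p$ colours are all equal. This space is admissible and has dimension $n+1-p$. A $0$–$1$ vector lies in $U$ exactly when it selects equally many steps of each colour.

Suppose $U(\pi,\rho)=U$. By (17), $\rho$ has exactly $p$ blocks. Two vertices of one block are separated by equally many steps of each colour, so their indices are congruent modulo $p$. All $p$ residues occur, so the blocks are precisely the residue classes.

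Consequently any $p$ consecutive steps contain each colour once, and the sequence of colours is $p$-periodic. Colour $p$ is the only one with $m-1$ steps, so it occupies the positions $p,2p,\dots,(m-1)p$.

Conversely, take any such ordering and the partition into residue classes. Then $U(\pi,\rho)\subset U$, with equality by (17). The partition is irreducible: since $n\ge p$, every step lies between some pair of vertices $j$ and $j+p$.

Let $\sigma\in S_{m-1}$ be the order in which the steps of colour $p$ occur. Let $X^\sigma$ be the list that starts at $x_1$ and has the increments of $X$ in that order. Along the path with steps $b_j$, *every* residue class visits a translate of the same list $X^\sigma$. Thus
$$D(\pi,\rho)=\kappa(X^\sigma)^p-\kappa'(X^\sigma)^p .$$
Each $\sigma$ arises from $(p-1)!\,(m!)^{p-1}$ permutations $\pi$. Hence (18) gives
$$\sum_{\sigma\in S_{m-1}}\kappa(X^\sigma)^p=\sum_{\sigma\in S_{m-1}}\kappa'(X^\sigma)^p,\qquad p=2,3,\dots \tag{19}$$

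If all the $\kappa'(X^\sigma)$ vanish, then by (19) the rational function
$$\sum_\sigma\frac{\kappa(X^\sigma)^2}{1-t\,\kappa(X^\sigma)}$$
of $t$ is identically zero. A non-zero $\kappa(X^\sigma)$ would give it a pole, since terms with the same pole are equal and cannot cancel. We have shown that, under (15),
$$\kappa'(X^\sigma)=0\ \text{ for all }\sigma\quad\Longrightarrow\quad\kappa(X)=0. \tag{20}$$

**Step 4: the density of states.** Take for $\varepsilon'$ the independent potential with marginal $\mu$. Suppose that $\langle G_{00}\rangle=\langle G_{00}\rangle_{nc}$ for all hoppings and all $\Omega$. Varying the hopping in a direction $\dot w$ and using stationarity, we find
$$\frac{d}{dt}\langle G_{00}\rangle=\sum_a\dot w(a)\sum_r\langle G_{0r}G_{r+a,0}\rangle=\sum_a\dot w(a)\langle(G^2)_{a0}\rangle=-\partial_\Omega\sum_a\dot w(a)\langle G_{a0}\rangle .$$
The sum over $r$ converges absolutely by the Cauchy–Schwarz inequality.

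Choosing $\dot w$ supported on $\{a,-a\}$, with $\dot w(a)=1$ and then $\dot w(a)=i$, shows that $\langle G_{a0}\rangle-\langle G_{a0}\rangle_{nc}$ does not depend on $\Omega$. It tends to zero as $\operatorname{Im}\Omega\to\infty$, so it vanishes. By (7), condition (15) holds.

If $X$ is non-constant, so is every $X^\sigma$, and independence gives $\kappa'(X^\sigma)=0$. By (20), $\kappa(X)=0$, which is (4). Together with Proposition 1 this proves the criterion.

**Theorem 1.** *For a stationary weakly mixing potential on $\mathbb Z^d$ the following are equivalent.*

1. *For every hopping, the density of states equals that of the independent potential with the same marginal.*
2. *$\langle G(\Omega)\rangle=\langle G(\Omega)\rangle_{nc}$ for every bounded self-adjoint $W$ and every $\operatorname{Im}\Omega>0$.*
3. *The characteristic function factorizes for non-negative arguments, as in (3).*

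We call the correlations *invisible* when these conditions hold. When they fail, the two densities of states differ on an open dense set of summable Hermitian $w$. Indeed, the set where they agree is closed in $\ell^1$. If it had an interior point, real analyticity of $\langle G_{00}\rangle$ along lines would make it the whole space.

Combining Theorem 1 with Proposition 2 gives the exact extent of the phenomenon found in [4].

**Theorem 2.** *A stationary weakly mixing potential with marginal $\mu$, dependent site energies and invisible correlations exists if and only if*
$$\int\frac{\ln\mu'(\varepsilon)}{1+\varepsilon^2}\,d\varepsilon>-\infty .$$
*In that case the correlations can have any prescribed decaying positive definite profile $C(r)$, in the sense of (11). In particular they can have any correlation radius, or a power-law tail.*

**Step 5: local self-energy.** Finally, suppose that at one $\Omega$ and for every sufficiently small hopping
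$$\langle G\rangle=(\Omega-\Sigma-W)^{-1}, \tag{21}$$
where $\Sigma$ is a number that may depend on $w$ in any way. This is the form assumed in the coherent potential approximation and in other single-site theories. By (7), $(\Omega-\Sigma)B=1$, so $B$ is diagonal.

Thus (15) holds with $\varepsilon'\equiv0$, all of whose cumulants of order at least two vanish. By (20) the same is true for $\varepsilon$, now including constant lists. Therefore
$$\Big\langle\prod_rg_r^{n_r}\Big\rangle=\langle g_0\rangle^{\sum_r n_r}.$$

The number $\langle g_0\rangle$ has negative imaginary part. By convexity it lies in the disc onto which $(\Omega-\varepsilon)^{-1}$ maps the closed lower half-plane. Hence $\langle g_0\rangle=(\Omega-E_0+i\Delta)^{-1}$ for some real $E_0$ and some $\Delta\ge0$. The approximations of Section 1 now give
$$\Big\langle e^{-i\sum_r t_r\varepsilon_r}\Big\rangle=e^{-(iE_0+\Delta)\sum_r t_r},\qquad t_r\ge0 .$$
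So $\varepsilon$ is a Lloyd potential. Conversely, a Lloyd potential satisfies (6), which has the form (21).

**Theorem 3.** *For a stationary weakly mixing potential on $\mathbb Z^d$, with no assumption on its marginal, the following are equivalent.*

1. *At one energy in the upper half-plane, the self-energy is local, as in (21), for all sufficiently small hoppings.*
2. *For some $E_0$ and $\Delta\ge0$, Lloyd's formula (6) holds for every bounded self-adjoint $W$ and every $\operatorname{Im}\Omega>0$.*
3. *All finite convex combinations of site energies have one and the same Cauchy law, possibly of width zero.*

Three examples illustrate these results.

*Site energy distributions.* Condition (9) holds for Student laws, for symmetric stable laws of index less than two, and for densities proportional to $e^{-|\varepsilon|^\alpha}$ with $0<\alpha<1$. Each of these admits a model whose averaged Green's function does not depend on the correlation radius. Condition (9) fails for $\alpha\ge1$, including the Gaussian law, and for every bounded or discrete law. For those laws every weakly mixing dependence is visible, even if all pairs of sites are independent.

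When the variance is finite, differentiating (3) at zero shows that distinct site energies have zero covariance. Invisible dependence then appears in nonlinear observables such as (11).

*Linear smoothing.* Let $\varepsilon_r=\sum_{r'}\chi(r-r')\xi_{r'}$, where $\chi$ is real, $\sum|\chi|=1$, and the $\xi_r$ are independent centred Cauchy variables of width $\Delta>0$. This field is mixing, and its characteristic function is
$$\exp\Big(-\Delta\sum_{r'}\Big|\sum_rt_r\chi(r-r')\Big|\Big).$$
It equals $e^{-\Delta\sum t_r}$ for all $t_r\ge0$ exactly when $\chi$ does not change sign. For stationary kernels, the sign condition in [4, 5] is therefore necessary as well as sufficient, up to an overall sign.

*The mixing assumption cannot simply be dropped.* Give $(\zeta_0,\zeta_1,\zeta_2)$ the density
$$1+\tfrac18\operatorname{Re}\big[(\zeta_0-\zeta_1)(\zeta_1-\zeta_2)(\zeta_2-\zeta_0)\big]$$
with respect to $\lambda^3$, and extend the potential to $\mathbb Z$ with period three. It is stationary with Cauchy marginals. It violates (12), because $\langle\zeta_0\zeta_1^2\rangle\neq0$.

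Reversing the order of the steps in (2) shows that $G_{0r}$ is unchanged under the reflection $\varepsilon_x\mapsto\varepsilon_{r-x}$. The cubic term of the density changes sign under this reflection, so it does not contribute to $\langle G_{0r}\rangle$. Without that term (12) holds. Hence (6) is valid for every hopping, although (3) fails.

## Conclusion

Among stationary weakly mixing potentials, correlations are invisible to the averaged Green's function exactly when (3) holds. Such correlations exist for precisely those site energy distributions that satisfy Krein's condition. The Cauchy law is singled out by a different property: it is the only non-degenerate law for which the self-energy can be local for every hopping. The process of [4] is one member of the family (13), which contains all stationary Markov Lloyd potentials and goes beyond analytic smoothing.

The necessity proofs use the full class of complex Hermitian finite-range hoppings. They make no claim for a single fixed hopping or for real hoppings alone, and we do not know whether ergodicity can replace weak mixing.
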